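\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma}
\newcommand{\sd}{\leftthreetimes}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

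\begin{document}

\title[Retracts of minimal locally compact groups]
{Every locally compact group omitting $\widetilde{\SL}_2(\R)$ is a group retract of a minimal locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Megrelishvili proved that every topological group is a group retract of a minimal group, and asked whether the same holds within the class of locally compact groups. We show that it does not, and that there is exactly one obstruction. A locally compact group is a retract (equivalently, a quotient, or a subgroup) of a minimal locally compact group if and only if it contains no copy of the universal cover of $\SL_2(\R)$. In that case the kernel of the retraction can be taken to be a connected abelian group $\R^n\times\T^X$. The construction is based on proper cocycles with values in finite-dimensional representations.
\end{abstract}

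\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hausdorff group topology is \emph{minimal} (Stephenson \cite{St}, Do\"\i chinov \cite{Do}) if no other Hausdorff group topology is contained in it. For the general theory see \cite{DPS,DM}. A group $G$ is a \emph{group retract} of $M$ if $G$ is a topological subgroup of $M$ and some continuous homomorphism $M\to G$ is the identity on $G$. A group retract is both a closed subgroup and a quotient.

Confirming a conjecture of Pestov, Megrelishvili \cite[Theorem 7.2]{Me08} proved that every topological group $G$ is a group retract of a minimal group $M$. His construction preserves weight, character and completeness. The kernel of the retraction is a solvable group built from two Banach spaces, so $M$ need not be locally compact when $G$ is. The locally compact version of the theorem was left open.

\medskip
\noindent\textbf{Question} (\cite[Question 2.13.1]{Me95}; also \cite[Question 3.3.5]{CHR}, \cite[Question 7.5]{Me08}, \cite[Question 2.3]{MS12}). \emph{Given a locally compact group $G$, can one find a minimal locally compact group having $G$ as a group retract? As a quotient? As a subgroup?}
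\medskip

Positive answers were known in several cases. Dierolf and Schwanengel \cite{DS} treated discrete groups. Remus and Stoyanov \cite{RS} treated compactly generated abelian groups. Megrelishvili \cite{Me95} treated all locally compact abelian groups and all closed subgroups of $\GL_n(\R)$ (see also the introduction of \cite{MS22}). Megrelishvili and Shlossberg \cite{MS12} treated totally disconnected groups.

We decide the Question, in each of its three forms, for every $G$. Throughout the paper
$$S:=\widetilde{\SL}_2(\R)$$
is the universal covering group of $\SL_2(\R)$, and $G_0$ is the identity component of $G$.

\medskip
\noindent\textbf{Main Theorem.} \emph{For a locally compact group $G$ the following are equivalent:}
\begin{enumerate}
\item \emph{$G$ is a group retract of a minimal locally compact group;}
\item \emph{$G$ is a quotient of a minimal locally compact group;}
\item \emph{$G$ is a topological subgroup of a minimal locally compact group;}
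\item \emph{$G$ is a quotient of a closed subgroup of a minimal locally compact group;}
\item \emph{no subgroup of $G$ is topologically isomorphic to $S$;}
\item \emph{$G_0$ has a continuous finite-dimensional representation with compact kernel.}
\end{enumerate}
\emph{If they hold, then there is a minimal group of the form $(\R^n\times\T^X)\sd G$ having the same weight as $G$.}
\medskip

Thus the three-dimensional Lie group $S$ is a counterexample to all three forms of the Question. The positive part contains the locally compact existence results listed above. It also covers, for example, all amenable locally compact groups, and in particular all solvable ones. Compared with the main theorem of \cite{Me08}, it gives a locally compact $M$ whenever this is possible at all, and an abelian kernel instead of a solvable one. Further properties inherited by $M$ are listed in Theorem \ref{t:main}.

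It is classical that $S$ is not minimal, because its center is infinite and discrete. In Section \ref{s:obs} we show that this defect survives in every locally compact overgroup. For the converse we follow the general scheme of \cite{Me95,Me08}: first recover the topology of the kernel, then recover that of $G$ from its action, and finish with Merson's Lemma. The difficulty is that $G_0$ may be invisible to the finite-dimensional representations of $G$ (Example \ref{e:Lie}). So we use \emph{cocycles} of $G_0$ with values in such representations (Section \ref{s:cocycle}), and coinduce them to $G$ (Section \ref{s:min}). The resulting groups generalize both the Weyl--Heisenberg group and the wreath products of \cite{DS}. An abelian kernel for totally disconnected $G$ already appears in \cite[Section 4]{MS12}. Two standard lemmas are proved in the appendix.

\section{Preliminaries: coarser topologies and structure theory}

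Topological groups are Hausdorff, homomorphisms and representations are continuous, and cardinal invariants are infinite. We write $\T=\R/\Z$, and $|a|$ is the distance from $a\in\T$ to $0$. The topological semidirect product with normal subgroup $N$ is $N\sd G$. If $\g$ is a group topology on $M$ and $H$ is a subgroup, then $\g/H$ is the quotient topology on $M/H$. A continuous map is \emph{proper} if preimages of compact sets are compact. A connected Lie group is \emph{linear} if it has an injective finite-dimensional representation.

\begin{lem}\label{l:merson}
Let $\g_1\subset\g$ be Hausdorff group topologies on $M$. Each of the following conditions implies $\g_1=\g$.
\begin{enumerate}
\item \emph{(Merson's Lemma \cite[Lemma 7.2.3]{DPS})} For some subgroup $H$ we have $\g_1|_H=\g|_H$ and $\g_1/H=\g/H$.
\item Some $\g_1$-neighborhood of $e$ lies in a $\g$-compact set.
\end{enumerate}
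\end{lem}
\begin{proof}
In (2) the two topologies agree on the compact set, which is a neighborhood of $e$ for both.
\end{proof}

We will use the following classical results.

\begin{fact}\label{f:lc}
Let $G$ be a locally compact group.
\begin{enumerate}
\item \emph{(Iwasawa--Glu\v skov splitting theorem \cite{Iw,Gl,HM})} There are a compact subgroup $C$ of $G$, a simply connected Lie group $H$, and an open homomorphism $\mu:C\times H\to G$ with discrete kernel such that $\mu(k,e)=k$ for $k\in C$.
\item \emph{(\cite{Iw,Gl})} $G_0$ has a largest compact normal subgroup $K$. It is normal in $G$, and $G_0/K$ is a Lie group without nontrivial compact normal subgroups.
\item \emph{(Weil \cite[9.1]{HR})} A cyclic subgroup of $G$ either has compact closure or is infinite and discrete.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapter XVIII]{Ho}}]\label{f:lin}\
\begin{enumerate}
\item A connected Lie group is linear if its radical and a Levi subgroup are linear.
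\item A connected solvable Lie group is linear if its commutator subgroup is closed and has no nontrivial compact subgroups.
\item The commutator subgroup of any analytic subgroup of $\GL_m(\R)$ is closed in $\GL_m(\R)$.
\end{enumerate}
\end{fact}

Fix a generator $z$ of the kernel of $S\to\SL_2(\R)$.

\begin{fact}\label{f:S}\
\begin{enumerate}
\item The center of $S$ is infinite cyclic and contains every proper closed normal subgroup of $S$.
\item Every finite-dimensional representation of $S$ is trivial on $z$, and every homomorphism from $S$ to a compact group is trivial.
\item Every homomorphism from $\SL_2(\R)$ to a topological group has closed image.
\end{enumerate}
\end{fact}

Assertion (2) follows from the representation theory of $\mathfrak{sl}_2$ and the Peter--Weyl theorem. Assertion (3) holds because all quotients of $\SL_2(\R)$ are minimal \cite{RS} and locally compact.

\section{The obstruction}\label{s:obs}

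\begin{defn}
A locally compact group is \emph{$S$-free} if none of its subgroups is topologically isomorphic to $S$.
\end{defn}

\begin{lem}\label{l:free}
A locally compact group $G$ is $S$-free if and only if, for every homomorphism $\varphi:S\to G$, the element $\varphi(z)$ lies in a compact subgroup.
\end{lem}
\begin{proof}
If $\varphi$ is a topological embedding, then $\langle\varphi(z)\rangle$ is infinite and discrete. So it lies in no compact subgroup.

Conversely, suppose that $\varphi(z)$ lies in no compact subgroup. By Fact \ref{f:lc}.3, $Z:=\langle\varphi(z)\rangle$ is infinite and discrete. Hence $\varphi$ is injective, by Fact \ref{f:S}.1. The group $Z$ is closed and central in the closure $Y$ of $\varphi(S)$. The induced homomorphism $\SL_2(\R)\to Y/Z$ has dense image, so it is onto by Fact \ref{f:S}.3. Thus $\varphi(S)=Y$ is locally compact, and $\varphi$ is a topological embedding by the open mapping theorem.
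\end{proof}

The next lemma is a variant of Stephenson's theorem \cite{St} that minimal locally compact abelian groups are compact.

\begin{lem}\label{l:bohr}
Let $(M,\g)$ be a minimal locally compact group, and let $A$ be a closed abelian normal subgroup whose centralizer is open. Then $A$ is compact.
\end{lem}
\begin{proof}
Let $\beta\subset\g|_A$ be the weak topology defined by the continuous characters of $A$. It is Hausdorff, precompact, and invariant under conjugation by $M$. Consider the sets $OW$, where $O$ is a $\g$-neighborhood of $e$ in $M$ and $W$ is a $\beta$-neighborhood of $e$ in $A$. All sufficiently small $O$ centralize $A$. Hence these sets form a base at $e$ of a group topology $\g_1\subset\g$.

The subgroup $A$ is $\g_1$-closed, since $\bigcap_O OA=A$. Also $OW\cap A=(O\cap A)W$, and $O$ can be chosen with $O\cap A\subset W$. So $\g_1|_A=\beta$. It follows that $\g_1$ is Hausdorff, and therefore $\g_1=\g$. Thus $A$ is both precompact and locally compact, hence compact.
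\end{proof}

\begin{thm}\label{t:obs}
Every minimal locally compact group is $S$-free.
\end{thm}
\begin{proof}
Let $M$ be such a group. Take $\mu:C\times H\to M$ as in Fact \ref{f:lc}.1, and let $M_1$ be its image, an open subgroup of $M$.

Let $\varphi:S\to M$ be a homomorphism. Its image lies in $M_1$, and $\mu:C\times H\to M_1$ is a covering map. Since $S$ is simply connected, $\varphi$ lifts to a homomorphism $(\varphi_1,\varphi_2):S\to C\times H$. By Fact \ref{f:S}.2, $\varphi_1$ is trivial and $\Ad\varphi_2(z)=1$. As $H$ is connected, $\varphi_2(z)$ is central in $H$. Hence $\varphi(z)$ is central in $M_1$.

Let $A$ be the closed subgroup generated by the elements $\varphi(z)$, for \emph{all} homomorphisms $\varphi:S\to M$. It is normal in $M$. Since $M_1$ does not depend on $\varphi$, the group $A$ lies in the center of $M_1$. By Lemma \ref{l:bohr} it is compact, and Lemma \ref{l:free} applies.
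\end{proof}

\begin{prop}\label{p:quot}
Closed subgroups and quotients of $S$-free groups are $S$-free.
\end{prop}
\begin{proof}
For subgroups this is clear. Let $q:G\to Q$ be a quotient homomorphism with $G$ an $S$-free group, and take $\mu:C\times H\to G$ as in Fact \ref{f:lc}.1. Then $Q_1:=q\mu(C\times H)$ is open in $Q$, and $q(C)$ is a compact normal subgroup of $Q_1$. The map $q\mu$ induces an open surjective homomorphism $\nu:H\to Q_1/q(C)$. In particular, $Q_1/q(C)$ is a Lie group.

Let $\varphi:S\to Q$ be a homomorphism. Its image lies in $Q_1$, so it induces $\bar\varphi:S\to Q_1/q(C)$. By Levi's theorem $d\bar\varphi$ lifts to a homomorphism from $\mathfrak{sl}_2(\R)$ to the Lie algebra of $H$. Hence $\bar\varphi=\nu\psi$ for some $\psi:S\to H$. By Lemma \ref{l:free}, the closed subgroup $Y$ generated by $\mu(e,\psi(z))$ is compact. Then $\varphi(z)$ lies in the compact subgroup $q(C)q(Y)$ of $Q_1$. Apply Lemma \ref{l:free} again.
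\end{proof}

\section{Linearity of the identity component}

\begin{prop}\label{p:linear}
Let $L$ be a connected $S$-free Lie group without nontrivial compact normal subgroups. Then $L$ is linear.
\end{prop}
\begin{proof}
For a homomorphism $\varphi:S\to L$ we have $\Ad\varphi(z)=1$, so $\varphi(z)$ is central. By Lemma \ref{l:free} it generates a relatively compact central subgroup. Therefore
\begin{equation}\label{eq:kill}
\varphi(z)=e\qquad\text{for every }\varphi:S\to L.
\end{equation}

Let $\Sigma$ be a Levi subgroup of $L$, with its own Lie topology. By \eqref{eq:kill} and Lemma \ref{l:herm}, every simple factor of $\Sigma$ has finite center. Hence so does $\Sigma$. Let $\Delta$ be the intersection of the kernels of all finite-dimensional representations of $\Sigma$. The adjoint representation of $L$ is trivial on $\Delta$, so $\Delta$ is central in $L$. It lies in the center of $\Sigma$, so it is finite, and therefore trivial. Thus the finite-dimensional representations of $\Sigma$ separate points. The adjoint representation of $\Sigma$ has finite kernel, so adding finitely many others to it gives an injective representation. Hence $\Sigma$ is linear.

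Let $R$ be the radical of $L$. The closure $R_1$ of $[R,R]$ is a connected nilpotent Lie group, normal in $L$. Its unique maximal compact subgroup is normal in $L$, hence trivial. So $R_1$ is simply connected, and its analytic subgroup $[R,R]$ is closed and has no nontrivial compact subgroups. Now apply Fact \ref{f:lin}.2 and Fact \ref{f:lin}.1.
\end{proof}

\section{Proper cocycles}\label{s:cocycle}

Let $V$ be a finite-dimensional $G$-module and $U$ a subgroup of $G$. A \emph{cocycle} is a continuous map $c:U\to V$ such that
$$c(uu')=c(u)+u\,c(u')\qquad \forall\ u,u'\in U.$$
Equivalently, the maps $v\mapsto uv+c(u)$ define an affine action of $U$.

In this section $L$ is a connected Lie group which is a closed normal subgroup of a topological group $G$, and $\mathfrak l$ is its Lie algebra.

\begin{defn}
A finite-dimensional real or complex $G$-module is \emph{admissible} if the centralizer of $L$ in $G$ acts trivially on it. A complex $L$-module is \emph{extendable} if it embeds into the restriction to $L$ of an admissible complex $G$-module.
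\end{defn}

For example, the adjoint module $\mathfrak l_\C$ is admissible. Direct sums, tensor products and duals of admissible modules are admissible. Subquotients of extendable modules are extendable (Lemma \ref{l:obs}).

\begin{lem}\label{l:affine}
Suppose that $L$ is linear. Then there are an admissible $G$-module $V_1$ and a cocycle $c_1:L\to V_1$ such that the affine action $\sigma(l)v=lv+c_1(l)$ has finite kernel on $[L,L]$.
\end{lem}
\begin{proof}
Let $\rho:L\to\GL_d(\R)$ be injective. Let $\bA$ be the Zariski closure of $\rho(L)$ in $\GL_d(\C)$, and let $\bZ$ be the center of $\bA$. We identify $\mathfrak l_\C$ with the complex span of $d\rho(\mathfrak l)$. Then $\bA$ normalizes $\mathfrak l_\C$. An element of $\bA$ acts trivially on $\mathfrak l_\C$ exactly when it commutes with $\rho(L)$, that is, when it lies in $\bZ$. So $\mathfrak l_\C$ is a faithful rational $\bA/\bZ$-module.

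Consequently, every finite-dimensional rational $\bA/\bZ$-module is a subquotient of a direct sum of tensor products of copies of $\mathfrak l_\C$ and $\mathfrak l_\C^*$ \cite[Section 3.5]{Wa}. By Lemma \ref{l:obs}, \emph{every such module is extendable as an $L$-module}.

Write $\bZ=\bZ_s\times\bZ_u$ for the semisimple and unipotent parts. By Mostow's theorem \cite{Mo}, $\bA=\bA_u\sd\bB$, where $\bA_u$ is the unipotent radical, $\bB$ is reductive, and every reductive subgroup of $\bA$ is conjugate to a subgroup of $\bB$. Since $\bZ$ is central, $\bZ_u\subset\bA_u$ and $\bZ_s\subset\bB$. Choose a linear projection $pr$ of the Lie algebra of $\bA_u$ onto the Lie algebra $\mathfrak z$ of $\bZ_u$. Define a regular map
$$\Phi:\bA\to\mathfrak z,\qquad \Phi(ub):=pr(\log u)\quad (u\in\bA_u,\ b\in\bB).$$
For $y=y_sy_u\in\bZ$ we have $uby=(uy_u)(by_s)$ and $\log(uy_u)=\log u+\log y_u$. Hence
\begin{equation}\label{eq:Phi}
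\Phi(xy)=\Phi(x)+\log y_u\qquad\forall\ x\in\bA,\ y\in\bZ.
\end{equation}

Let $\bA$ act on the regular maps $\bA\to\mathfrak z$ by $(a\Psi)(x)=\Psi(xa)$, and put $c_0(a):=a\Phi-\Phi$. This is a cocycle. Its values span a finite-dimensional rational $\bA$-module $W$, because the translates of a regular function span such a module. By \eqref{eq:Phi}, for $y\in\bZ$ the map $c_0(y)$ is the constant $\log y_u$. It follows that
$$y\,c_0(a)-c_0(a)=a\,c_0(y)-c_0(y)=0.$$
Thus $W$ is a rational $\bA/\bZ$-module, and so it embeds as an $L$-module into an admissible $G$-module $V_1$. Enlarging $V_1$, we may assume that $\mathfrak l_\C$ is a direct summand of it. Put $c_1:=c_0\circ\rho$.

Suppose that $l\in[L,L]$ and $\sigma(l)$ is the identity. Then $l$ acts trivially on $\mathfrak l_\C$, so $\rho(l)\in\bZ$. Also $c_1(l)=0$, so $\rho(l)\in\bZ_s$. The weight spaces of $\bZ_s$ in $\C^d$ are $\bA$-invariant. On each of them $\rho(l)$ is a scalar, and it has determinant $1$ because $l\in[L,L]$. This leaves finitely many possibilities for $l$.
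\end{proof}

To obtain properness we add the abelianization, a device familiar from the theory of closed linear representations (see \cite{Go,Ho}).

\begin{thm}\label{t:cocycle}
If $L$ is linear, then there are an admissible real $G$-module $V$ and a proper cocycle $c:L\to V$ such that the vectors $g\,c(l)$ $(g\in G,\ l\in L)$ span $V$.
\end{thm}
\begin{proof}
Take $V_1$, $c_1$ and $\sigma$ from Lemma \ref{l:affine}, and regard $V_1$ as a real module. Let $D:=[L,L]$. By Fact \ref{f:lin}.3, applied to an injective representation, $D$ is closed in $L$. The affine group of $V_1$ is a closed subgroup of $\GL(V_1\oplus\R)$, so by the same fact $\sigma(D)$ is closed in it. The map $D\to\sigma(D)$ is open by the open mapping theorem, and it has finite kernel. Hence $\sigma|_D$ is proper.

The connected abelian Lie group $L/D$ is the product of some $\R^k$ and a torus. Let $h:L\to\R^k$ be the resulting homomorphism. We claim that $(\sigma,h)$ is proper. Let $E\subset L$ be a set with $\sigma(E)$ and $h(E)$ relatively compact. The image of $E$ in $L/D$ is relatively compact, so $E\subset QD$ for a compact set $Q\subset L$. If $l=qd\in E$ with $q\in Q$ and $d\in D$, then $\sigma(d)\in\sigma(Q)^{-1}\sigma(E)$. So $d$ lies in a fixed compact set, which proves the claim.

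Let $\pi$ and $\pi^*$ be the representations of $G$ on $V_1$ and $V_1^*$. Let $G$ act on $\End(V_1)$ and $\End(V_1^*)$ by left multiplication, and trivially on $\R^k$. Then
$$c(l):=\bigl(c_1(l),\ \pi(l)-1,\ \pi^*(l)-1,\ h(l)\bigr)$$
is a cocycle with values in the admissible module $V_1\oplus\End(V_1)\oplus\End(V_1^*)\oplus\R^k$. A bound on $c(l)$ bounds $c_1(l)$, $\pi(l)$, $\pi(l)^{-1}$ and $h(l)$. So it confines $(\sigma(l),h(l))$ to a compact set, and $c$ is proper. Finally, let $V$ be the $G$-submodule generated by $c(L)$.
\end{proof}

\section{Minimal groups induced by cocycles}\label{s:min}

Let $U$ be an open subgroup of a locally compact group $G$. Let $V$ be a finite-dimensional real $G$-module and $c:U\to V$ a cocycle. Fix a norm on $V$ and the dual norm on $V^*$.

\begin{defn}\label{d:N}
Let $N(c)$ be the closed subgroup of $V^*\times\T^G$ formed by the pairs $(\xi,f)$ such that
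\begin{equation}\label{eq:N}
f(gu)=f(g)+\xi(g\,c(u)) \pmod{\Z}\qquad\forall\ g\in G,\ u\in U.
\end{equation}
The group $G$ acts on $N(c)$ by automorphisms:
$$h(\xi,f):=(h\xi,hf),\qquad (h\xi)(v)=\xi(h^{-1}v),\quad (hf)(g)=f(h^{-1}g).$$
\end{defn}

Let $X$ be a set of representatives of the left cosets of $U$. Given $\xi\in V^*$ and $\theta\in\T^X$, the formula
$$f(tu)=\theta(t)+\xi(t\,c(u))\qquad(t\in X,\ u\in U)$$
defines the unique extension of $\theta$ satisfying \eqref{eq:N}. Indeed, \eqref{eq:N} follows from the cocycle identity. Hence restriction to $X$ is a topological isomorphism
$$N(c)\cong V^*\times\T^X.$$
The cosets $tU$ are open, so the same formula shows that $((\xi,f),g)\mapsto f(g)$ is jointly continuous. Therefore the action is continuous, and $N(c)\sd G$ is a locally compact group.

\begin{thm}\label{t:min}
Suppose that $L:=G_0$ is a Lie group, that $c:U\to V$ is proper, and that the vectors $g\,c(l)$ $(g\in G,\ l\in L)$ span $V$. Then $M:=N(c)\sd G$ is minimal.
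\end{thm}
\begin{proof}
Put $N:=N(c)$, and note that $L\subset U$. Let $p:M\to G$ be the projection, $\g$ the given topology of $M$, and $\g_1\subset\g$ a Hausdorff group topology. We use twice the following observation.
\begin{itemize}
\item[$(*)$] If a continuous real function on a connected space vanishes somewhere and takes its values in $\Z+[-\frac14,\frac14]$, then it takes its values in $[-\frac14,\frac14]$.
\end{itemize}

\medskip
\noindent\textbf{Assertion 1}: $\g_1|_N=\g|_N$.
\smallskip

Choose a finite set $F\subset G$ such that $\bigcup_{t\in F}t\,c(L)$ spans $V$. The set
$$\Omega:=\{(\xi,f)\in N:\ \|\xi\|\le1,\ |f(t)|\le\tfrac14\ \ \forall\, t\in F\}$$
is a compact neighborhood of $0$ in $(N,\g|_N)$. Its boundary $\partial\Omega$ in $N$ is compact and does not contain $0$. So there is a $\g_1$-neighborhood $O$ of the identity of $M$ such that $aba^{-1}b^{-1}\notin\partial\Omega$ for all $a,b\in O$. Choose a connected neighborhood $P$ of $e$ in $L$ with $P\subset O$.

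Let $n=(\xi,f)\in O\cap N$. The commutators $gn-n$ $(g\in P)$ form a connected subset of $N$ which contains $0$ and misses $\partial\Omega$. Hence they all lie in $\Omega$. For $t\in F$ and $g\in P$ we have $t^{-1}g^{-1}t\in L$, so \eqref{eq:N} gives
$$(gf-f)(t)=f(g^{-1}t)-f(t)=\xi\bigl(t\,c(t^{-1}g^{-1}t)\bigr)\pmod\Z.$$
By $(*)$,
\begin{equation}\label{eq:bound}
\bigl|\xi\bigl(t\,c(t^{-1}g^{-1}t)\bigr)\bigr|\le\tfrac14\qquad\forall\ t\in F,\ g\in P.
\end{equation}

The map $c|_L$ is real analytic, being a component of a homomorphism from $L$ to the affine group of $V$. Since $L$ is connected, a linear functional which vanishes on the image of a neighborhood of $e$ vanishes on $c(L)$. Thus $c(t^{-1}P^{-1}t)$ and $c(L)$ have the same span. It follows that the vectors occurring in \eqref{eq:bound} span $V$. They do not depend on $n$, so $\|\xi\|$ is bounded on $O\cap N$. As $N\cong V^*\times\T^X$, the set $O\cap N$ is relatively $\g$-compact. Lemma \ref{l:merson}.2 gives the assertion.

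\medskip
\noindent\textbf{Assertion 2}: $\g_1/N=\g/N$.
\smallskip

By Assertion 1, $N$ is locally compact in the topology $\g_1|_N$, hence $\g_1$-closed. So $\g_1/N$ is a Hausdorff group topology on $G$. Since $N$ is abelian, $m^{-1}nm=p(m)^{-1}n$ for $m\in M$ and $n\in N$. Using Assertion 1 again, we see that the map
$$(M,\g_1)\times(N,\g|_N)\to\T,\qquad (m,(\xi,f))\mapsto f(p(m))-f(e)$$
is continuous. It vanishes when $m$ is the identity. The set $B:=\{(\xi,f)\in N:\|\xi\|\le1\}$ is compact. So there is a $\g_1$-neighborhood $O'$ of the identity such that
$$|f(g)-f(e)|\le\tfrac14\qquad\forall\ g\in p(O'),\ (\xi,f)\in B.$$

Let $g\in p(O')$. If $g\notin U$, take $\xi=0$ and let $f$ be $\frac12$ on $gU$ and $0$ elsewhere. Then $(\xi,f)\in B$, and we get a contradiction. So $g\in U$, and \eqref{eq:N} gives $f(g)-f(e)=\xi(c(g))$ modulo $\Z$. Every $\xi$ in the unit ball of $V^*$ is the first coordinate of an element of $B$. Applying $(*)$ on this ball, we obtain $\|c(g)\|\le\frac14$. Since $c$ is proper, the $\g_1/N$-neighborhood $p(O')$ of $e$ lies in a compact subset of $G$. Lemma \ref{l:merson}.2 gives the assertion.

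\medskip
By Merson's Lemma, $\g_1=\g$.
\end{proof}

For $G=U=V=\R$, with the trivial action and $c(t)=t$, this is the Weyl--Heisenberg group $(\R\times\T)\sd\R$. For discrete $G$, with $U=\{e\}$ and $V=0$, it is the wreath product $\T^G\sd G$.

\section{Proof of the main theorem and some consequences}

\begin{thm}\label{t:main}
Conditions \emph{(1)--(6)} of the Main Theorem are equivalent for every locally compact group $G$. If they hold, then $G$ is a group retract of a minimal locally compact group $M$ with the following properties.
\begin{itemize}
\item[(a)] $M=(\R^n\times\T^X)\sd G$, where $n<\infty$ and $X=G/U$ for an open subgroup $U$ of $G$.
\item[(b)] $w(M)=w(G)$. If $G$ is $\sigma$-compact, then also $\chi(M)=\chi(G)$.
\item[(c)] If $G$ is connected, almost connected, compactly generated, $\sigma$-compact, amenable or solvable, then $M$ has the same property.
\item[(d)] If $G$ is a Lie group with finitely many components, then so is $M$.
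\end{itemize}
\end{thm}
\begin{proof}
Clearly (1) implies (2) and (3). Each of these implies (4), since locally compact subgroups are closed.

(4) $\Rightarrow$ (5): Combine Theorem \ref{t:obs} and Proposition \ref{p:quot}.

(6) $\Rightarrow$ (5): For every $\varphi:S\to G$ we have $\varphi(S)\subset G_0$. By Fact \ref{f:S}.2, $\varphi(z)$ lies in the compact kernel of the given representation. Apply Lemma \ref{l:free}.

(5) $\Rightarrow$ (6): Let $K$ be the largest compact normal subgroup of $G_0$ (Fact \ref{f:lc}.2). By Proposition \ref{p:quot}, the Lie group $L:=G_0/K$ is $S$-free. By Proposition \ref{p:linear} it is linear.

(5) $\Rightarrow$ (1): Keep $K$ and $L$, and put $\bar G:=G/K$. Its identity component is $L$. Apply Fact \ref{f:lc}.1 to $\bar G$, and let $U:=\mu(C\times H)$. This open subgroup contains $L$, and $\mu(\{e\}\times H)\subset L$. So $U=LC$. The compact group $C$ is normal in $U$. Hence $C\cap L$ is a compact normal subgroup of $L$, and is trivial. Therefore $C$ centralizes $L$, and $U$ is the topological direct product $L\times C$.

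Theorem \ref{t:cocycle} provides an admissible $\bar G$-module $V$ and a proper cocycle $c:L\to V$ whose translates span $V$. The group $C$ acts trivially on $V$. So the formula $c(lk):=c(l)$ $(l\in L,\ k\in C)$ extends $c$ to a cocycle on $U$. The extension is proper because $C$ is compact. By Theorem \ref{t:min}, $N(c)\sd\bar G$ is minimal.

Let $G$ act on $N(c)$ through $\bar G$, and put $M:=N(c)\sd G$, with topology $\g$. Then $K$ is a compact normal subgroup of $M$, and $M/K=N(c)\sd\bar G$. Let $\g_1\subset\g$ be a Hausdorff group topology. By compactness, $\g_1|_K=\g|_K$ and $K$ is $\g_1$-closed. Hence $\g_1/K$ is Hausdorff, and so it equals $\g/K$. By Merson's Lemma $\g_1=\g$. Thus $M$ is minimal, and $G$ is a group retract of it.

This also proves (a), with $U$ replaced by its preimage in $G$. The cosets of $U$ are disjoint open sets, so $|X|\le w(G)$. Moreover, $X$ is countable if $G$ is $\sigma$-compact, and finite if $G$ is almost connected. This gives (b) and (d). For (c), note that the kernel $\R^n\times\T^X$ is connected, compactly generated and abelian.
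\end{proof}

\begin{cor}
The group $\widetilde{\SL}_2(\R)$ is neither a subgroup nor a quotient of a minimal locally compact group.
\end{cor}

\begin{cor}\label{c:amen}
Every locally compact group with amenable identity component is a group retract of a minimal locally compact group. Every amenable (solvable) locally compact group is a group retract of an amenable (solvable) minimal locally compact group.
\end{cor}
\begin{proof}
The group $S$ is connected and nonamenable, and amenability passes to closed subgroups. Apply Theorem \ref{t:main}.
\end{proof}

The restriction on the number of components in Theorem \ref{t:main}(d) cannot be dropped. So infinite-dimensional tori are needed even for one-dimensional $G$.

\begin{example}\label{e:Lie}
Let $D$ be the discrete free abelian group with basis $(e_i)_{i\in\N}$. Let $G=\R\times D\times D$, with the product
$$(t,x,y)(t',x',y')=\Bigl(t+t'+\sum_i y_ix'_i,\ x+x',\ y+y'\Bigr).$$
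This is a second countable nilpotent Lie group. By Corollary \ref{c:amen} it is a retract of a minimal locally compact group. However, \emph{it is not a topological subgroup of any minimal Lie group}.

Indeed, put $a_i=(0,e_i,0)$, $b_i=(0,0,e_i)$ and $\zeta=(1,0,0)$. Then $[b_j,a_j]=\zeta$, while $b_j$ commutes with $a_i$ for $i\ne j$. Let $\rho$ be a finite-dimensional representation of $G$. For some $j$ the matrix $\rho(a_j)$ is a linear combination of the $\rho(a_i)$ with $i<j$. It then commutes with $\rho(b_j)$, so $\rho(\zeta)=1$.

Now let $G$ be a subgroup of a Lie group $M$. Then $\zeta\in M_0$ and $\Ad\zeta=1$, so the center of $M_0$ contains the infinite discrete group $\langle\zeta\rangle$. This center is a noncompact closed abelian normal subgroup of $M$ with open centralizer. By Lemma \ref{l:bohr}, $M$ is not minimal.
\end{example}

\begin{remark}
Unlike the construction of \cite{Me08}, ours need not preserve metrizability when $G$ is not $\sigma$-compact, since $X$ is then uncountable. We do not know whether every metrizable $S$-free group is a retract of a metrizable minimal locally compact group.
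\end{remark}

Our kernel is abelian, but the proof of Theorem \ref{t:min} depends on local compactness. This suggests the following.

\begin{question}
Is every topological group a group retract of a minimal group, with abelian kernel?
\end{question}

\section{Appendix}

The two lemmas below are standard. We prove them in the form used above. The first belongs to the theory of Hermitian Lie algebras.

\begin{lem}\label{l:herm}
Let $\Sigma$ be a connected Lie group with simple Lie algebra $\mathfrak s$ and infinite center. Then $\varphi(z)\ne e$ for some homomorphism $\varphi:S\to\Sigma$.
\end{lem}
\begin{proof}
Let $\mathfrak s=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition and $\kappa$ the Killing form. The analytic subgroup $K$ with Lie algebra $\mathfrak k$ is noncompact, because the center of $\Sigma$ is infinite \cite[Theorem 6.31]{Kn}. Its Lie algebra is compact, so $K$ is the product of a nonzero vector group and a compact group. Hence there is a nontrivial homomorphism $\eta:K\to\R$. Its differential is $\kappa(J,\cdot)$ for a nonzero element $J$ of the center of $\mathfrak k$.

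Since $\mathfrak s$ is simple, $\mathfrak p$ is an irreducible $\mathfrak k$-module and $\ad J\neq0$. So $\ad J$ is invertible on $\mathfrak p$. Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak k$. It contains $J$, so it is its own centralizer in $\mathfrak s$, and it is a Cartan subalgebra of $\mathfrak s$. Choose a root $\beta$ with $\beta(J)\ne0$. Its root space lies in $[J,\mathfrak s_\C]=\mathfrak p_\C$, so $\beta$ is a noncompact imaginary root.

Such a root defines an embedding $\mathfrak{sl}_2(\R)\to\mathfrak s$ which sends a generator of $\mathfrak{so}(2)$ to $iH_\beta\in\mathfrak t$, where $H_\beta$ is the coroot \cite[Section VI.7]{Kn}. Integrate it to $\varphi:S\to\Sigma$. The element $z$ lies on the one-parameter subgroup covering $\mathrm{SO}(2)$, so $\varphi(z)=\exp(s\,iH_\beta)$ for some real $s\ne0$. Then $\eta(\varphi(z))=s\,\kappa(J,iH_\beta)$ is a nonzero multiple of $\beta(J)$.
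\end{proof}

The second lemma is the usual argument showing that normal subgroups are observable; compare \cite{BHM}. We use the notation of Section \ref{s:cocycle}.

\begin{lem}\label{l:obs}
Every subquotient of an extendable $L$-module is extendable.
\end{lem}
\begin{proof}
First let $E$ be a one-dimensional $L$-submodule of an admissible complex $G$-module $V$. Let $V'$ be the sum of all one-dimensional $L$-submodules of $V$. Since $L$ is normal, $V'$ is a $G$-submodule. It is semisimple over $L$, so $E$ is a direct summand of it. Hence $E^*$ embeds into the admissible module $(V')^*$, and so it is extendable.

Now let $W'\subset W$ be $L$-submodules of an admissible module $V$, and let $k=\dim W'$. The line $E:=\bigwedge^kW'$ is an $L$-submodule of $\bigwedge^kV$, so $E^*$ is extendable. The wedge product embeds $(W/W')\otimes E$ into $\bigwedge^{k+1}V$. Therefore $W/W'$ embeds into $\bigl(\bigwedge^{k+1}V\bigr)\otimes E^*$, which is extendable.
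\end{proof}

\end{document}
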